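# Equilibrium states for hyperbolic potentials: a short proof and two corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Oliveira and Santana state that a hyperbolic Hölder potential of a continuous map has at least one and at most finitely many ergodic equilibrium states, all expanding. We show that the existence and finiteness claims are both false in the stated generality, and we give a short proof of a corrected theorem. Expansion always holds. On locally connected spaces, including all manifolds, finiteness holds with a bound independent of the map and the potential, and we give a necessary and sufficient condition for existence. The proof uses only classical entropy theory.

## 1. Introduction

Let $f$ be a continuous map of a compact metric space $M$, and let $\phi:M\to\mathbb R$ be Hölder. Fix $0<\sigma<1$ and $\varepsilon>0$. Write $S_n\phi=\sum_{i<n}\phi\circ f^i$, and $F(\mu)=h_\mu(f)+\int\phi\,d\mu$ for an invariant probability $\mu$.

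The *$\gamma$-weight* of the dynamical ball $B_\delta(x,n)$ is the supremum of $e^{S_n\phi-\gamma n}$ on it. For $Z\subset M$, let $P(\phi,Z,\delta)$ be the infimum of those $\gamma$ such that, for every $k$, the set $Z$ has countable covers of arbitrarily small total $\gamma$-weight by balls $B_\delta(x,n)$ with $n\ge k$. Put $P(\phi,Z)=\lim_{\delta\to0}P(\phi,Z,\delta)$. By the variational principle, $P(\phi):=P(\phi,M)$ is the supremum of $F$ over invariant measures, and also over ergodic ones [Pe, W]. A measure attaining it is an *equilibrium state*.

An integer $n\ge1$ is a *hyperbolic time* for $x$ if $f^n$ maps an open neighbourhood $V$ of $x$ homeomorphically onto $B_\varepsilon(f^nx)$, and
$$d(f^iy,f^iz)\le\sigma^{n-i}d(f^ny,f^nz)\qquad(y,z\in V,\ 0\le i<n).$$
Let $\operatorname{fr}(x)$ be the upper density of the hyperbolic times of $x$. A measure is *expanding* if $\operatorname{fr}>0$ almost everywhere. The potential is *hyperbolic* if $P(\phi,\{\operatorname{fr}=0\})<P(\phi)$.

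These are the definitions of [AOS], with "neighbourhood" read as "open neighbourhood", as in [PV]. On a manifold without boundary, openness is automatic by invariance of domain. Our counterexamples hold under either reading, since allowing more neighbourhoods only shrinks $\{\operatorname{fr}=0\}$.

### Previous results

The main theorem of [AOS] is the following.

> **Statement A.** If $M$ is connected, $\phi$ is hyperbolic and $P(\phi)<\infty$, then ergodic equilibrium states exist, are finite in number, and are expanding.

Ramos and Viana [RV] had treated local homeomorphisms using transfer operators. The argument in [AOS] combines Pinheiro's Markov inducing schemes and lifting theorem [Pi], Sarig's theory of countable Markov shifts [Sa], and an integrability argument of Iommi and Todd. Santana [San] considers the extension to zooming systems.

More is known under additional hypotheses. Pinheiro and Varandas [PV] use inducing schemes to prove uniqueness among expanding measures for strongly transitive maps with non-degenerate critical set. K. Li [Li] applies the Climenhaga–Thompson criterion to classes of smooth, topologically exact maps. Delplanque and H. Li [DL] treat a class of $C^\infty$ maps by symbolic coding. I know of no earlier argument in the setting of Statement A that avoids inducing schemes.

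### Results

**Statement A cannot be proved as written, because it is false.** Theorem 1 replaces it, and Theorem 2 shows that neither added hypothesis can be dropped.

**Theorem 1.** *Suppose $P(\phi)<\infty$.*

*(a) If $\mu$ is ergodic and $F(\mu)>P(\phi,Z)$, then $Z$ is $\mu$-null. In particular, the ergodic equilibrium states of a hyperbolic potential are expanding.*

*Suppose also that $M$ is locally connected.*

*(b) At most $N$ ergodic equilibrium states are expanding, where $N$ depends only on $M,\sigma,\varepsilon$. If balls in $M$ are connected, one can take for $N$ the number of balls of radius $(1-\sigma)\varepsilon/4$ needed to cover $M$.*

*(c) An ergodic equilibrium state exists under the following condition.*

> **(U)** *There are $\theta>0$ and ergodic measures $\mu_k$ with $F(\mu_k)\to P(\phi)$ such that, for each $k$, the set $\{\operatorname{fr}\ge\theta\}$ is not $\mu_k$-null.*

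*For hyperbolic $\phi$, condition (U) is also necessary.*

**Theorem 2.** *Take $\sigma=\frac12$, $\varepsilon=\frac14$ and $\phi=0$.*

*(a) There is a continuous map of $[0,1]$ with finite entropy for which $\phi$ is hyperbolic and has no equilibrium state.*

*(b) There is a continuous map of a connected compact metric space, with finite entropy, for which $\phi$ is hyperbolic and has infinitely many ergodic equilibrium states.*

On a locally connected space, Theorem 1 gives all three conclusions of Statement A in either of two situations.

- "Positive frequency" is read as "frequency at least some fixed $\theta>0$", so that $P(\phi,\{\operatorname{fr}<\theta\})<P(\phi)$. Then (a) implies (U).
- The potential is hyperbolic in the original sense and entropy is upper semicontinuous, so that existence is automatic.

Both added hypotheses have counterparts in the original argument. Pinheiro's construction uses connected balls; see [PV, §3]. Also, [AOS, Theorem 2.2(2)] asserts a bound on mean inducing times that is uniform over all expanding measures. That bound plays the role of (U), and mere positivity of the frequency does not provide it.

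### Method

We compare upper and lower bounds for the Shannon entropy of a random inverse branch. Finiteness comes from cutting two equilibrium states at random times and joining the pieces. Existence comes from Fatou's lemma.

The only inputs to Theorem 1 are the variational principle, the ergodic and ergodic decomposition theorems, the generator theorem, and the formulas of Kac, Abramov and Brin–Katok [BK, Do, W]. No Markov structure, lifting theorem, transfer operator, conformal measure or Gibbs measure is needed.

Bounding partition sums by concatenation goes back to Bowen [Bo2]. The idea that jumping between two measures gains entropy is also known; see [Bu2]. The map in Theorem 2(a) follows the examples without maximal measure of Buzzi [Bu1] and Ruette [Ru]. The new point there is that its zero potential is hyperbolic.

Sections 2–4 prove Theorem 1. Section 5 proves Theorem 2.

## 2. Expansion

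Theorem 1(a) is the standard mass distribution argument. Choose $P(\phi,Z)<\gamma<F(\mu)$. The Brin–Katok formula says that
$$\lim_{\delta\to0}\liminf_{n\to\infty}-\tfrac1n\log\mu(B_\delta(y,n))=h_\mu(f)\quad\text{for almost every }y.$$
Together with Birkhoff's theorem, it shows that almost every point lies in one of the sets
$$Y_k=\{y:\ \mu(B_{2/k}(y,n))\le e^{S_n\phi(y)-\gamma n}\text{ for all }n\ge k\}.$$
Let $\delta\le1/k$ and $n\ge k$. A ball $B_\delta(x,n)$ containing a point $y\in Y_k$ lies in $B_{2/k}(y,n)$, so its measure is at most its $\gamma$-weight. For small $\delta$, the set $Z$ has covers of arbitrarily small total weight. Hence each $Z\cap Y_k$ is null, and so is $Z$. ∎

## 3. Random loops

In Sections 3 and 4, $M$ is locally connected. Subtract a constant from $\phi$ so that $P(\phi)=0$.

Write $H$ for Shannon entropy. For a discrete random variable $V$ and summable weights $q\ge0$, Jensen's inequality gives
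$$H(V)\le \mathbb E[-\log q(V)]+\log\textstyle\sum_v q(v).\tag{1}$$
For an integer-valued variable $R$, the choice $q(r)=e^{-|r|/(1+\mathbb E|R|)}$ gives
$$H(R)\le3+\log(1+\mathbb E|R|).\tag{2}$$

### 3.1. Loops

Put $\rho=(1-\sigma)\varepsilon/4$. For $c\in M$, let $D$ be the connected component of $B_{\varepsilon/2}(c)$ containing $c$, and let $B=D\cap B_\rho(c)$. Both sets are open. Cover $M$ by finitely many such sets $B_1,\dots,B_N$. This defines $N$. For now, fix one triple $(c,D,B)$.

A *branch* of length $|g|=n\ge1$ is a map $g:D\to M$ with open image such that $f^ng=\mathrm{id}$ and
$$d(f^igy,f^igz)\le\sigma^{n-i}d(y,z)\qquad(y,z\in D,\ 0\le i\le n).$$
The length is part of the data. A branch is a homeomorphism onto its image. It is a *loop* if $\overline{g(D)}\subset D$. A composition of loops is a loop, and lengths add.

**Lemma 1.** *Let $g$ be a branch of length $n$, and let $g':D\to M$ be continuous with $f^ng'=\mathrm{id}$. If $g$ and $g'$ agree at one point, they are equal.*

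*Proof.* The set where they agree is closed in $D$. It equals $(g')^{-1}(g(D))$, so it is also open, and $D$ is connected. ∎

Thus distinct branches of equal length have disjoint open images, and there are countably many branches. Loops also satisfy *cancellation*: $gg'$ and $|g|$ determine $g'=f^{|g|}gg'$, and then determine $g$ by Lemma 1.

For a Hölder function $\psi$ and a loop $g$, put $\psi(g)=\sup_{g(D)}S_{|g|}\psi$. Summing a geometric series shows that the oscillation of $S_{|g|}\psi$ on $g(D)$ is at most a constant $C_\psi$. Hence
$$|\psi(gg')-\psi(g)-\psi(g')|\le C_\psi.\tag{3}$$
For a random loop $G$ with $\mathbb E|G|<\infty$, define
$$\Delta(G)=H(G)+\mathbb E\,\phi(G).$$
Given a sequence of loops $g_1,g_2,\dots$, we always write $G_m=g_1\circ\dots\circ g_m$. The factors need not be recoverable from $G_m$. Working with the product, rather than with the list of factors, is what makes a Markov structure unnecessary.

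### 3.2. From loops to measures

**Lemma 2.** *Let $(g_i)_{i\ge1}$ be a stationary sequence of random loops with $\ell=\mathbb E|g_1|<\infty$ and $H(g_1)<\infty$. Then some invariant probability $\mu$ satisfies $\Delta(G_m)\le m\ell F(\mu)+o(m)$.*

*Proof.* By contraction, the limits $X_m=\lim_k g_{m+1}\cdots g_{m+k}(c)\in D$ exist. They form a stationary sequence, with $X_0=G_m(X_m)$ and $f^{|G_m|}X_0=X_m$. Define a probability $\mu$ by
$$\int u\,d\mu=\frac1\ell\,\mathbb E\,S_{|g_1|}u(X_0).$$
It is invariant because $\mathbb E[u(X_1)-u(X_0)]=0$ for bounded $u$. By stationarity,
$$\mathbb E\,S_{|G_m|}u(X_0)=m\ell\int u\,d\mu\tag{4}$$
for bounded or nonnegative Borel $u$. In particular $\mathbb E\phi(G_m)\le m\ell\int\phi\,d\mu+C_\phi$. It remains to bound $H(G_m)$.

Let $\mu_y$ be the conditional probabilities of $\mu$ on the fibres $f^{-1}y$, and put $u(x)=-\log\mu_{fx}(\{x\})\in[0,\infty]$. Then $\int u\,d\mu\le h_\mu(f)$, which is Rokhlin's inequality. Indeed, take increasing finite partitions $\xi_k$ with diameters tending to $0$. The functions $-\log\mu_{fx}(\xi_k(x))$ increase to $u$, and their integrals are $H_\mu(\xi_k\mid f^{-1}\mathrm{Borel})\le h_\mu(f,\xi_k)$.

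By induction, $\sum_{x\in f^{-n}y}e^{-S_nu(x)}\le1$ for all $y$ and $n$. Distinct loops of length $n$ send any $y\in D$ to distinct points of $f^{-n}y$. So (1), applied conditionally, and (4) give
$$H\big(G_m\,\big|\,X_m,|G_m|\big)\le\mathbb E\,S_{|G_m|}u(X_0)\le m\ell\,h_\mu(f).$$
Removing the conditioning costs $o(m)$. First, $H(|G_m|)=O(\log m)$ by (2). Second, the mutual information of $G_m$ and $X_m$ is at most that of $(g_1,\dots,g_m)$ and $(g_i)_{i>m}$, which is
$$H(g_1,\dots,g_m)-mH(g_1\mid g_2,g_3,\dots)=o(m).\qquad∎$$

**Lemma 3.** *For every $n$, we have $\sum_{|g|=n}e^{\phi(g)}\le e^{C_\phi}$, where the sum is over loops. Consequently there are finitely many loops of each length. Moreover, every random loop $G$ of finite mean length has finite entropy and satisfies*
$$\Delta(G)\le C_\phi+3+\log(1+\mathbb E|G|).\tag{5}$$

*Proof.* Take a nonempty finite set of loops of length $n$, and let $Z$ be the sum of their weights $e^{\phi(g)}$. Choose the $g_i$ independently from this set, with probabilities $e^{\phi(g)}/Z$. By cancellation, $H(G_m)=mH(g_1)$. So (3) gives $\Delta(G_m)\ge m(\log Z-C_\phi)$. Since $F\le0$, Lemma 2 gives $\log Z\le C_\phi$.

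Applying (1) conditionally on $|G|$ now gives $\Delta(G)\le C_\phi+H(|G|)$, and (2) yields (5). Both finiteness claims follow because $|\phi(g)|\le|g|\,\|\phi\|_\infty$. ∎

### 3.3. From measures to loops

Let $\hat f$ be the shift on the space of full orbits $\hat x=(x_t)_{t\in\mathbb Z}$. An ergodic $\mu$ lifts to an ergodic measure $\hat\mu$ on this space, its natural extension.

Let $A$ be the Borel set of orbits such that $x_0\in B$ and, for infinitely many $n$, the point $x_{-n}$ lies in the image of a branch of length $n$. Write $A_1,\dots,A_N$ for the sets obtained from $B_1,\dots,B_N$.

**Lemma 4.** *(i) If $\mu$ is ergodic, then $\operatorname{fr}\le\sum_i\hat\mu(A_i)$ holds $\mu$-almost everywhere.*

*(ii) If $\hat x$ visits $A$ at times $s<t$, there is a unique loop of length $t-s$ sending $x_t$ to $x_s$.*

*Proof.* (i) Define $A_i^k$ like $A_i$, with "for some $n\ge k$" in place of "for infinitely many $n$". Suppose $n\ge k$ is a hyperbolic time for $x_0$, and choose $i$ with $x_n\in B_i$. The corresponding domain $D_i$ lies in $B_\varepsilon(x_n)$, so $\hat f^n\hat x\in A_i^k$. Birkhoff's theorem gives $\operatorname{fr}(x_0)\le\sum_i\hat\mu(A_i^k)$ almost surely. Now let $k\to\infty$, noting that $A_i^k$ decreases to $A_i$.

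(ii) Choose $p<r<s$, a branch $g$ of length $t-r$ with $g(x_t)=x_r$, and a branch $g'$ of length $s-p$ with $g'(x_s)=x_p$. We claim that $u=f^{s-r}g$ is the required loop. It is a right inverse of $f^{t-s}$, has the required contraction, and sends $x_t$ to $x_s$. For $y\in D$,
$$d(uy,c)\le\sigma(\varepsilon/2+\rho)+\rho<\varepsilon/2.$$
So $\overline{u(D)}$ is a connected subset of $B_{\varepsilon/2}(c)$ meeting $D$, and hence lies in $D$.

To see that $u(D)$ is open, put $v=f^{r-p}g'$, a continuous right inverse of $f^{s-r}$ on $D$. The maps $vu$ and $g$ agree at $x_t$, so $vu=g$ by Lemma 1. As $v$ is injective, $u(D)=v^{-1}(g(D))$, which is open. Uniqueness also follows from Lemma 1. ∎

Let $\mu$ be ergodic with $a=\hat\mu(A)>0$. Choose $\hat x\in A$ with law $\hat\mu|_A/a$, and cut its forward orbit at the visits to $A$. Lemma 4 gives a stationary sequence of loops $(g_i)$, which we call the *loop process* of $\mu$. Kac's formula gives
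$$\mathbb E\,S_{|G_j|}\psi(x_0)=\frac ja\int\psi\,d\mu\tag{6}$$
for continuous $\psi$. In particular $\mathbb E|G_j|=j/a$.

**Lemma 5.** *Let $m\ge2$ be an integer. Let $J$ be independent of the loop process and geometric on $\{1,2,\dots\}$ with mean $m$. Then*
$$\Delta(G_m)\ge\frac maF(\mu),\qquad \Delta(G_J)\ge\frac maF(\mu)+\log m.\tag{7}$$
*For each Hölder $\psi$, as $m\to\infty$,*
$$\mathbb E\,\Big|\psi(G_J)-|G_J|\int\psi\,d\mu\Big|=o(m).\tag{8}$$

*Proof.* Suppose a full orbit is cut into a two-sided sequence of loops, with a cut at time $0$. This sequence determines the orbit and the cut times. Indeed, the lengths give the times, and the point at each cut is the limit of the compositions of the later loops.

Let $T$ be the first return map to $A$. It is ergodic, and has entropy $h_\mu(f)/a$ by Abramov's formula. By the preceding remark, $G_m$ is a two-sided generator for $T^m$. Hence $H(G_m)\ge mh_\mu(f)/a$.

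Next, mark each visit to $A$ independently with probability $1/m$. This gives the product of $T$ with a Bernoulli shift, which is ergodic and has entropy at least $h_\mu(f)/a+\frac1m\log m$. By Abramov's formula, its first return map to the marked visits has entropy at least $mh_\mu(f)/a+\log m$. The loop between consecutive marks has the law of $G_J$. It is a two-sided generator for this return map, because the orbit and the cut times determine the marks. Hence $H(G_J)\ge mh_\mu(f)/a+\log m$.

Since $\mathbb E\phi(G_j)\ge\frac ja\int\phi\,d\mu$ by (6), we obtain (7).

Finally, (6) and the $L^1$ ergodic theorem for $T$ give $\mathbb E\big|\psi(G_j)-|G_j|\int\psi\,d\mu\big|=o(j)$. Averaging over $J$ gives (8). ∎

## 4. Finiteness and existence

**Proof of Theorem 1(b).** By Lemma 4(i), every expanding ergodic measure gives positive mass to some $A_i$. It suffices to show that two distinct ergodic equilibrium states $\mu,\mu'$ cannot both give positive mass to the same set $A$.

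Suppose they do. Choose a Lipschitz function $\psi$ with $\int\psi\,d\mu=1$ and $\int\psi\,d\mu'=0$. Let $G$ and $G'$ be independent, distributed as the loop $G_J$ of Lemma 5 for $\mu$ and $\mu'$ respectively. Then $\Delta(G)$ and $\Delta(G')$ are at least $\log m$. The loop $W=GG'$ has mean length $O(m)$, so $\Delta(W)\le\log m+O(1)$ by (5).

The number $\psi(W)$ nearly locates the junction of $G$ and $G'$. Precisely, by (3) and (8), the integer $R=|G|-\lfloor\psi(W)\rfloor$ satisfies $\mathbb E|R|=o(m)$. By cancellation, $(W,R)$ determines $(G,G')$. Using (3) and (2), we get
$$2\log m\le\Delta(G)+\Delta(G')\le\Delta(W)+H(R)+C_\phi\le\log m+\log(1+o(m))+O(1).$$
This is false for large $m$. ∎

**Proof of Theorem 1(c).** Assume (U). By Lemma 4(i), after passing to a subsequence, a single set $A$ satisfies $\hat\mu_k(A)\ge\theta/N$ for all $k$. The loop processes of the $\mu_k$ then satisfy $\mathbb E|g_1|\le L:=N/\theta$.

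There are finitely many loops of each length, so the laws of these processes are tight. Pass to a subsequence converging in law. The limit $(g_i)$ is stationary and has $\mathbb E|g_1|\le L$. By Lemma 3, $H(g_1)<\infty$.

Fix $m\ge2$. Let $p_k$ and $p$ be the laws of $G_m$ in the $k$-th process and in the limit, so that $p_k\to p$ pointwise. For $s>0$, the weights $q(g)=e^{\phi(g)-s|g|}$ are summable by Lemma 3, and $p_k\log(q/p_k)\le q$. Fatou's lemma and (7) give, for the limit process,
$$\Delta(G_m)\ge\sum_g p(g)\log\frac{q(g)}{p(g)}\ge\limsup_k\sum_g p_k(g)\log\frac{q(g)}{p_k(g)}\ge-smL.$$
Letting $s\to0$ shows that $\Delta(G_m)\ge0$ for all $m\ge2$. Lemma 2 now provides an invariant $\mu$ with $F(\mu)\ge0$. It is an equilibrium state, and so are almost all of its ergodic components.

Conversely, let $\phi$ be hyperbolic with an ergodic equilibrium state $\mu$. By (a), some set $\{\operatorname{fr}\ge1/j\}$ is not $\mu$-null. So (U) holds with $\mu_k=\mu$. ∎

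## 5. The counterexamples

We use a theorem of Bowen [Bo1, Theorem 2]. His entropy of a set $Z$ equals $P(0,Z)$; see [Pe, §11].

> **(B)** If, for each $x\in Z$, the measures $\frac1n\sum_{i<n}\delta_{f^ix}$ have a limit point of entropy at most $t$, then $P(0,Z)\le t$.

### 5.1. Existence fails on the interval

**The map.** We divide $[0,1]$ into countably many closed intervals, called *laps*. Each lap $I$ has an order $n(I)\ge1$, and $f$ maps it affinely onto $[0,2^{1-n(I)}]$.

The laps $L=[0,\frac12]$ and $R=[\frac34,1]$ are increasing and have order $1$. The interval $[\frac12,\frac34)$ is filled from left to right by:

- one decreasing lap of order $1$;
- for $n=2,3,\dots$ in turn, $a_n=2\lfloor4^{n-2}/n^2\rfloor$ laps of order $n$, alternately increasing and decreasing.

These middle laps have lengths $\kappa4^{-n(I)}$, where $\kappa\le1$ is chosen to make their total length $\frac14$.

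The map is continuous, because the heights of the laps tend to $0=f(\frac34)$. All slopes have modulus at least $2$. A lap of order $n$ spends its next $n-1$ iterates in $L$, and $f^n$ maps it affinely onto $[0,1]$. Finally,
$$s:=\sum_I4^{-n(I)}\le\frac34+\frac18\sum_{n\ge2}n^{-2}<1.$$

**There is no measure of maximal entropy.** The laps of order $n$ form a horseshoe for $f^n$. So $h_{\rm top}(f)\ge\lim\frac1n\log a_n=\log4$.

Let $\mu$ be ergodic and non-atomic. Almost every point has a unique itinerary through the laps, and this itinerary determines the point. A two-sided itinerary splits uniquely into words $IL^{n(I)-1}$: each letter other than $L$ starts a word, and the leftover letters $L$ are one-letter words.

Induce on the beginnings of words. Let $(p_I)$ be the law of the first word and $\ell=\sum p_In(I)<\infty$ its mean length. Abramov's formula, the generator theorem and (1) give
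$$\ell\,h_\mu(f)\le-\sum_Ip_I\log p_I\le\ell\log4+\log s<\ell\log4.$$
Atomic ergodic measures have entropy $0$. So every ergodic measure has entropy below $\log4$. Hence $h_{\rm top}(f)=\log4$, and by ergodic decomposition no invariant measure attains it.

**The zero potential is hyperbolic.** Put $U=(\frac12,\frac34)$. Suppose the orbit of $x$ avoids the endpoints of laps. Its one-sided itinerary splits into words as above. If $t\ge1$ and $f^tx\in U$, then a word begins at time $t$. So $f^t$ maps an open interval around $x$ affinely onto $(0,1)$, expanding by at least $2$ at each step. Since $B_{1/4}(f^tx)\subset(0,1)$, the time $t$ is hyperbolic.

An orbit that meets an endpoint ends at one of the fixed points $0$ and $1$. Thus in all cases, if $\operatorname{fr}(x)=0$, the visits of $x$ to the open set $U$ have density zero. Every empirical limit measure of $x$ is then carried by $L\cup R$. It has $\{L,R\}$ as a generator, so its entropy is at most $\log2$. By (B),
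$$P(0,\{\operatorname{fr}=0\})\le\log2<\log4=P(0).$$
This proves Theorem 2(a). ∎

### 5.2. Finiteness fails without local connectedness

We build a shift space whose inverse branches can merge, so that Lemma 1 fails. We then take its cone.

**The shift space.** Let $Y=\{0,1,2\}^{\mathbb N_0}$, with shift $S$ and metric $2^{-\min\{i:\,y_i\ne y'_i\}}$. For $\omega\in\{1,2\}^{\mathbb N}$, let $w_0^\omega$ be the empty word and put
$$w_k^\omega=\omega_k\,0^k\,w_{k-1}^\omega w_{k-1}^\omega\qquad(k\ge1).$$
Call this word a *tree* of height $k$, with *head* $\omega_k0^k$. There are $2^k$ trees of height $k$. Each has length $q_k=3\cdot2^k-k-3$ and contains $2^{k-j}$ subtrees of height $j$, for $1\le j\le k$.

Say that a word *occurs* at a position of $y$ if it starts there and is followed by a nonzero letter. Each nonzero letter of an occurring tree starts exactly one occurring tree, namely a subtree. So occurring trees are nested or disjoint.

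Put $\overline{\mathbb N}=\{1,2,\dots,\infty\}$, and define a continuous function $K:Y\to\overline{\mathbb N}$ by:

- $K(y)=1$ if $y_0=0$;
- $K(y)=1000^k$ if a tree of height $k$ occurs at position $0$;
- otherwise, $K(y)$ is $1$ plus the number of consecutive zeros following $y_0$.

Thus $K=\infty$ only at the two sequences $(1,0,0,\dots)$ and $(2,0,0,\dots)$. Let $f$ be the shift on the compact space
$$X=\{(y,a)\in Y\times\overline{\mathbb N}^{\,\mathbb N_0}:\ a_i\le K(S^iy)\text{ for all }i\}.$$
We call the $a_i$ *labels*.

**Hyperbolic times.** Choose $r:\overline{\mathbb N}\to[0,1]$ continuous and strictly decreasing, with $r(\infty)=0$ and $r(j)\le\operatorname{dist}(\{K\le j\},\{K>j\})$ for finite $j$. Then $r\circ K$ is $1$-Lipschitz. Give $X$ the metric
$$d\big((y,a),(y',a')\big)=\sup_i2^{-i}\max\{\mathbf 1_{y_i\ne y_i'},\,|r(a_i)-r(a_i')|\}.$$
For a letter $e$ and a finite $b$, let $g_{e,b}:X\to X$ prepend the letter $e$ with the label $\min\{b,K(ey)\}$. This is a $\frac12$-Lipschitz right inverse of $f$. Its image $\{y_0=e,\ a_0=\min(b,K(y))\}$ is open.

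Composing these maps shows that every time is hyperbolic for a point whose labels are all finite. A point with an infinite label is eventually fixed.

**The entropy is at most $\log100$.** The system $X$ is the inverse limit of the subshifts obtained by replacing each $a_i$ with $\min(a_i,Q)$. So it suffices to count labelled words of length $n$ for a fixed $Q$.

Take the first $n$ symbols of a point. After the initial zeros, cut them from left to right into pieces. The next piece is an occurring tree if one starts there and fits. Otherwise it is a nonzero letter together with the zeros that follow it.

The number of labelled trees of height $k$ is at most
$$2^k\prod_{j=1}^k1000^{\,j2^{k-j}}=5^{-k}\,100^{q_k}.$$
Any other piece $e0^k$ has first label at most $k+1$, with two possible exceptions: the last piece, and heads of occurring trees that do not fit. Such trees all contain position $n$, so they are nested and their heads have distinct lengths. There are therefore at most $\sqrt{2n}+1$ exceptional pieces. Record their positions and labels separately, in $e^{o(n)}$ ways, and reset those labels to $1$.

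Since
$$\sum_{k\ge1}5^{-k}+\sum_{k\ge0}2(k+1)100^{-k-1}<1,$$
induction on $t$ shows that at most $100^t$ concatenations of non-exceptional labelled pieces have length $t$. So there are at most $e^{o(n)}100^n$ labelled words, and $h_{\rm top}(f)\le\log100$.

**There are infinitely many ergodic maximal measures.** Let $\nu_\omega$ be a limit point of the periodic measures of the sequences $(w_k^\omega)^\infty$. The clopen event "$w_j^\omega$ occurs at $0$" has $\nu_\omega$-measure $\lim_k2^{k-j}/q_k=2^{-j}/3$. Also $K<\infty$ almost surely, since the two points where $K=\infty$ are not recurrent.

Choose $y$ with law $\nu_\omega$. Then choose the labels independently, with $a_i$ uniform on $\{1,\dots,K(S^iy)\}$. This gives an invariant measure $\mu_\omega$ with
$$h_{\mu_\omega}(f)\ge H(a_0\mid y,a_1,a_2,\dots)=\int\log K\,d\nu_\omega\ge\sum_{j\ge1}\frac{j2^{-j}}3\log1000=\log100.$$
So every $\mu_\omega$ has maximal entropy.

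The event "the letter $1$ followed by $j$ zeros occurs at $0$" has measure $2^{-j}/3$ if $\omega_j=1$, and measure $0$ otherwise. Hence the $\mu_\omega$ span an infinite-dimensional space. By ergodic decomposition, there are infinitely many ergodic measures of maximal entropy.

**Making the space connected.** Let $M$ be $X\times[0,1]$ with $X\times\{1\}$ collapsed to a point. It is compact and connected in the metric
$$\min\big\{\max(d(x,x'),|t-t'|),\ 2-t-t'\big\}.$$
Extend $f$ by $(x,t)\mapsto(fx,\min(2t,1))$. Every point with $t>0$ ends at the fixed apex. So the topological entropy and the maximal measures are unchanged.

The maps $(x,t)\mapsto(g_{e,b}(x),t/2)$ are open, $\frac12$-Lipschitz right inverses on $X\times[0,\frac12)$. Hence $\operatorname{fr}(x,0)=1$ whenever all labels of $x$ are finite. All other points of $M$ are eventually fixed. By (B),
$$P(0,\{\operatorname{fr}<1\})\le0<\log100=P(0).$$
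So the zero potential is hyperbolic, even with a uniform frequency. This proves Theorem 2(b). ∎
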